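\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\noindent{\it Proof:}\ }{\hfill$\square$\medskip}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\ep{\varepsilon}
\def\ap{\alpha}
\def\PR{\mathbb{P}\rho_E}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\Frob}{{\rm Frob}}
\newcommand{\Norm}{{\rm Norm}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{{\bf Solving $x^4+2y^2=z^p$ and $x^4+3y^2=z^p$ via $\Q$-curves
and an intersection number}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dieulefait and Jim\'enez Urroz on
the equations $x^4+dy^2=z^p$, $d=2,3$. It works for every prime $p\ge 19$.
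Earlier proofs use explicit analytic estimates to find a newform of level
$p^2$ with a non-zero twisted central $L$-value. We obtain this form from
the fact that two explicit cycles on $X_0(p^2)$ cross at a single point.
\end{abstract}

\section{Introduction}

Darmon and Granville \cite{dg} proved that a generalized Fermat equation
with fixed coefficients and fixed exponents has finitely many primitive
solutions when the reciprocals of the exponents add up to less than $1$.
The solutions are known for only a few infinite families of exponents. Two
such families are
\begin{equation}\label{dioph}
x^4+dy^2=z^p,\qquad d=2,3,
\end{equation}
for which Dieulefait and Jim\'enez Urroz \cite{dj} excluded non-trivial
primitive solutions when $p$ is a prime larger than $349$ and $131$
respectively. Our purpose is to give a simpler proof of their theorem, in
the following form.

\begin{thm}\label{main}
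Let $d=2$ or $3$, and let $p\ge19$ be prime. The only integer solutions of
{\rm(\ref{dioph})} with $(x,y,z)=1$ are $(\pm1,0,1)$.
\end{thm}

The strategy goes back to Ellenberg's work \cite{e} on the case $d=1$. A
solution gives a $\Q$-curve, that is, an elliptic curve isogenous to its
Galois conjugates, whose $p$-torsion comes from a newform of small level.
Newforms without complex multiplication (CM) are discarded by looking at
one coefficient. To discard the CM forms one needs an auxiliary newform $g$
of level $p^2$ with $L(g\otimes\chi,1)\ne0$, where $\chi$ is the character
of $\Q(\sqrt{-d})$.

All the proofs we know of produce $g$ by estimating an average of
$L$-values. This takes the Petersson formula, bounds for Kloosterman sums,
a separate bound for the oldforms and a numerical evaluation of the error
terms, and it is the origin of the numbers $349$ and $131$. The estimates
were refined by Bennett, Ellenberg and Ng \cite{ben}, who settled $d=2$ for
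all exponents $\ge4$, and by Le Fourn \cite{lf}. For $d=3$, Koutsianas
\cite{ko} found $g$ by computer for $11\le p\le131$. So what we claim as new
is the proof, rather than the range of $p$.

Section 4 replaces all of this analysis. The $L$-value is a period over a
cycle $e$, and we write down a loop with three edges which crosses $e$ and
whose symmetrization annihilates the oldforms. The closest precedents are
the modular symbol argument of Darmon and Merel \cite{dm} for untwisted
$L$-values in levels $2p^2$ and $3p^2$, and Merel's use of intersection
numbers in \cite{me}.

The rest of the proof is also shorter than in \cite{dj}. Following Pacetti
and Villagra Torcomian \cite{pv}, we twist by a Hecke character and apply
Serre's conjecture, so no Weil restrictions or cocycles appear.
Irreducibility is read off at the prime $5$, without Mazur's method, and
only the first steps of Tate's algorithm are needed. Apart from standard
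facts, we import three things: Serre's conjecture (Theorem \ref{kw}), the
geometric criterion of Ellenberg on which \cite{dj} also rests (Theorem
\ref{ell}), and a few entries from the tables of newforms \cite{lmfdb}.

\medskip

Throughout, $p\ge19$ is prime and $(A,B,C)$ is a primitive solution other
than $(\pm1,0,1)$, so that $C>1$. If $d$ divided $A$, it would divide
$A^4+dB^2$ exactly once. Hence $d\nmid AC$, and $A,B,C$ are pairwise
coprime. Moreover $C$ is odd, because $A^4+3B^2\equiv4\pmod 8$ for odd $A$
and $B$. Put
$$
r=\sqrt{-d},\qquad K=\Q(r),\qquad \ap=A^2+rB .
$$
Since $\ap\bar\ap=C^p$ and $\ap+\bar\ap=2A^2$, the numbers $\ap$ and
$\bar\ap$ are coprime. In particular every prime factor of $C$ splits in
$K$. As in \cite{dj}, we consider
$$
E:\ y^2=x^3+4Ax^2+2\ap x,\qquad
\Delta=2^9\ap^2\bar\ap,\qquad c_4=2^5(\ap+4\bar\ap).
$$
This curve has good reduction outside $2C$, and potentially good reduction
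at the unique prime $\mathfrak p_2$ of $K$ above $2$. At the primes
dividing $C$ the reduction is multiplicative, and $p$ divides the valuation
of $\Delta$. As $C>1$, the curve has no CM. The usual $2$-isogeny
\cite[III.4.5]{s1} from the conjugate curve $\bar E$ is, after rescaling,
\begin{equation}\label{mu}
\mu:\bar E\to E,\qquad
(x,y)\mapsto\left(-\frac{y^2}{2x^2},\
\frac{y(2\bar\ap-x^2)}{(\sqrt{-2})^3\,x^2}\right).
\end{equation}
Thus $E$ is a $\Q$-curve of degree $2$. Let $\rho_E$ be the representation
of $G_K$ on $E[p]$. Its projectivization extends to
$\PR:G_\Q\to\PGL_2(\F_p)$, an element $\sigma\notin G_K$ acting through
$\mu\circ\sigma$.

We write $\chi_m$ for the quadratic character of discriminant $m$, and
$\chi=\chi_{-D}$ for that of $K$, so $D=8$ or $3$. The mod $p$ cyclotomic
character is $\omega$, complex conjugation is $c$, and $N(\rho)$ is the
prime-to-$p$ conductor of a representation $\rho$.

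\section{The diophantine equation $x^4+2y^2=z^p$}

Here we prove the first half of Theorem \ref{main}.

\begin{thm}\label{two}
For a prime $p\ge19$, the only primitive solutions of $x^4+2y^2=z^p$ are
$(\pm1,0,1)$.
\end{thm}

We will use the following case of Serre's conjecture \cite{se}, proved in
\cite{kw} and \cite{ki}.

\begin{thm}\label{kw}{\rm(Khare--Wintenberger, Kisin)}
Let $\rho:G_\Q\to\GL_2(\overline\F_p)$ be odd, irreducible and of Serre
weight $2$, with $\det\rho=\ep\omega$ and $\ep^2=1$. Then $\rho$ arises,
modulo a prime above $p$, from a newform of weight $2$, level $N(\rho)$ and
character $\ep$.
\end{thm}

The next three lemmas hold for both values of $d$.

\begin{lem}\label{ext}
Let $\kappa:G_K\to\overline\F_p^{\,*}$ be a character, unramified outside
$2$, such that
\begin{equation}\label{kappa}
\kappa(c\sigma c)=\chi_{-8}(\sigma)\kappa(\sigma)\qquad(\sigma\in G_K).
\end{equation}
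Then $\rho_E\otimes\kappa$ extends to an odd representation $\rho$ of
$G_\Q$ which lifts $\PR$, is unramified outside $2dp$ and has Serre weight
$2$. If $\nu$ is the conductor exponent of $\rho_E\otimes\kappa$ at
$\mathfrak p_2$, then
\begin{equation}\label{cond}
N(\rho)\,N(\rho\otimes\chi)=D^2\,\Norm(\mathfrak p_2)^{\nu}.
\end{equation}
\end{lem}

\begin{pf}
The map $M=\mu\circ c$ is an antiholomorphic endomorphism of $E(\mathbb C)$
of degree $2$. On $H_1(E(\mathbb C),\Z)$ it therefore has determinant $-2$,
and hence real eigenvalues. Its square is an endomorphism of $E$ of degree
$4$, and $E$ has no CM, so $M^2=2$. Thus $J=M/\sqrt2$ is an involution of
$E[p]\otimes\overline\F_p$ of determinant $-1$.

By (\ref{mu}), an element $\sigma\in G_K$ conjugates $\mu$ to
$\chi_{-8}(\sigma)\mu$, whence
$$
J\rho_E(\sigma)J=\chi_{-8}(\sigma)\rho_E(c\sigma c).
$$
Since $G_\Q=G_K\rtimes\langle c\rangle$, this and (\ref{kappa}) show that
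$\rho(c)=J$ defines an extension of $\rho_E\otimes\kappa$. It is odd and
lifts $\PR$.

At every odd prime, $E$ is semistable and $p$ divides the valuation of
$\Delta$. So $E[p]$ is unramified outside $2p$ and finite at the primes
above $p$. As $K$ and $\kappa$ are unramified outside $2d$, the assertions
on ramification and weight follow (see \cite[\S\S2.8--2.9]{se}). Finally,
(\ref{cond}) is the formula for the conductor of
${\rm Ind}_K^\Q(\rho_E\otimes\kappa)=\rho\oplus(\rho\otimes\chi)$.
\end{pf}

For such a $\rho$ and a prime $q\nmid 2dp$ put
$$
u_q=q\,\frac{({\rm trace}\,\rho(\Frob_q))^2}{\det\rho(\Frob_q)}\in\F_p .
$$
This depends only on $\PR$. If $\rho$ arises from a weight $2$ newform with
coefficients $a_n$ and character $\ep$, then $u_q$ is the reduction of
$a_q^2/\ep(q)$.

\begin{lem}\label{traces}
We have $u_5\in\{0,2,8,18\}$. If $q\nmid 2dp$ splits in $K$, then
$u_q=(q+1)^2$ when $q\mid C$, and otherwise $u_q=t^2$ for an even integer
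$t$ with $t^2\le4q$.
\end{lem}

\begin{pf}
For split $q$ we may compute with $\rho_E$. If $q\mid C$, the Tate curve
gives the trace $\pm(q+1)$. If $q\nmid C$, use the Hasse bound and the
point $(0,0)$ of order $2$.

The prime $5$ is inert in $K$, so $5\nmid C$. The action of
$\mu\circ\Frob_5$ on $E[p]$ is that of an endomorphism $\phi$ of the
reduced curve, namely the Frobenius isogeny of degree $5$ followed by
$\mu$. As $\phi$ has degree $10$, its trace is an integer $t$ with
$t^2\le40$, and $u_5=t^2/2$. By (\ref{mu}), $\phi$ kills $(0,0)$ and sends
the other two points of order $2$ to $(0,0)$. So $\phi$ is nilpotent on the
$2$-torsion and $t$ is even.
\end{pf}

\begin{lem}\label{irr}
If $N(\rho)$ divides $3\cdot2^9$ and $\det\rho=\ep\omega$ with
$\ep\in\{1,\chi_{12}\}$, then $\rho$ is irreducible.
\end{lem}

\begin{pf}
Otherwise, the weight being $2$, the semisimplification of $\rho$ is
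$\theta\oplus\ep\theta^{-1}\omega$ with $\theta$ unramified at $p$. The
product of the conductors of $\theta$ and $\ep\theta^{-1}$ divides
$N(\rho)$, and if $32$ divided the first it would divide both. Hence the
conductor of $\theta$ divides $48$, and $\theta^4=1$. The ratio of the
eigenvalues of $\rho(\Frob_5)$ is then $5\ep(5)\theta(5)^{-2}=\pm5$, which
gives $u_5=36$ or $-16$. By Lemma \ref{traces}, $p$ divides one of $16$,
$18$, $24$, $28$, $34$, $36$. This is impossible.
\end{pf}

We also recall how twisting affects the conductor. Let an elliptic curve
have potentially good reduction at $\mathfrak p_2$, with conductor exponent
$n$. Inertia acts on its $p$-torsion through a subgroup of $\SL_2(\F_p)$ of
order dividing $24$, in which only the identity fixes a non-zero vector.
Hence, if $n>0$, the last jump of the upper ramification filtration is at
$n/2-1$. For a character of conductor exponent $m>0$ it is at $m-1$. So the
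twist of the $p$-torsion by that character has conductor exponent
\begin{equation}\label{twist}
\text{at most }\max(n,2m),\quad\text{and exactly $n$ if $n>2m$.}
\end{equation}

\noindent{\it Proof of Theorem \ref{two}:}
Let $d=2$. Then $\chi_{-8}$ is trivial on $G_K$, and we take $\kappa=1$ in
Lemma \ref{ext}. We have $\det\rho=\omega$, since the two sides agree on
$G_K$ and at $c$.

The quadratic twist of $E$ by $r$ is $y^2=x^3-2rAx^2-\ap x$. Its
discriminant $-2^6\ap^2\bar\ap$ has valuation $12$ at $\mathfrak p_2=(r)$,
so its conductor exponent is at most $12$ by Ogg's formula
\cite[IV.11]{s2}. The twisting character has exponent $5$, the valuation of
the discriminant $4r$ of the Eisenstein polynomial $x^2-r$. Thus $\nu\le12$
by (\ref{twist}), and $N(\rho)N(\rho\otimes\chi)$ divides $2^{18}$.
Replacing $\rho$ by the other extension $\rho\otimes\chi$ if necessary, we
may assume that $N(\rho)\mid 512$.

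By Lemma \ref{irr} and Theorem \ref{kw}, $\rho$ arises from a newform $f$
of weight $2$, trivial character and level dividing $512$. The complete
list \cite{lmfdb} is as follows.
$$
\begin{array}{l|l|l}
\text{level}&\text{forms with CM}&\text{forms without CM}\\ \hline
32,\ 64& a_3=0&\text{none}\\
128&\text{none}& a_3=\pm2,\ a_5=\pm2\\
256& a_3=0,\ \pm2,\ \pm2\sqrt2&\text{none}\\
512& a_3=\pm2\pm\sqrt2& a_3=\pm\sqrt2,\ \pm\sqrt6
\end{array}
$$
As in \cite{dj}, we look at the prime $3$.

\medskip

{\bf Case} (i){\bf: $3\nmid C$.} By Lemma \ref{traces}, $u_3\in\{0,4\}$ and
$u_5\in\{0,2,8,18\}$. A form without CM would give $u_3\in\{2,6\}$ or
$u_5=4$, forcing $p\le7$. Hence $f$ has CM, which contradicts Corollary
\ref{nocm} below.

\medskip

{\bf Case} (ii){\bf: $3\mid C$.} Now $u_3=16$. But $16-a_3^2$ is one of
$16$, $14$, $12$, $10$, $8$ or $10\pm4\sqrt2$, and the last two numbers
have norm $68$. So $p\le17$, again a contradiction.\hfill$\square$

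\section{The equation $x^4+3y^2=z^p$}

We turn to the second half of Theorem \ref{main}.

\begin{thm}\label{three}
For a prime $p\ge19$, the only primitive solutions of $x^4+3y^2=z^p$ are
$(\pm1,0,1)$.
\end{thm}

This time a non-trivial $\kappa$ is needed. Such characters are constructed
for general $d$ in \cite{pv}; for $d=3$ it can be done directly.

\begin{lem}\label{char}
For $K=\Q(\sqrt{-3})$ there is a character $\kappa$ of conductor dividing
$8$ which satisfies {\rm(\ref{kappa})} and $\kappa^2=\chi_{-4}|_{G_K}$.
\end{lem}

\begin{pf}
The ray class group modulo $8$ is $(\mathcal O_K/8)^*/\mathcal O_K^*$, of
order $48/6=8$. In it $r$ has order $4$. The element $s=1+2r$ satisfies
$s^2=1+8\cdot\frac{r-3}2$, and its class is not a power of $r$, because its
norm $13$ is not $1$ or $3$ modulo $8$. So the group is
$\langle r\rangle\times\langle s\rangle$, and we define $\kappa(r)=\sqrt{-1}$
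and $\kappa(s)=1$. By class field theory we have to check that
$$
\kappa(\bar x)/\kappa(x)=\chi_{-8}(x\bar x),\qquad
\kappa(x)^2=\chi_{-4}(x\bar x)
$$
for $x=r,s$. We have $\bar r=-r$ and $s\bar s=13\equiv r^2\pmod 8$. Hence
both sides of the first identity are $1$ at $r$ and $-1$ at $s$. Both sides
of the second are $-1$ at $r$ and $1$ at $s$.
\end{pf}

\noindent{\it Proof of Theorem \ref{three}:}
Apply Lemma \ref{ext} with this $\kappa$. Then $\det\rho=\chi_{12}\,\omega$,
since the two sides agree on $G_K$ and at $c$.

Here $\mathfrak p_2=(2)$, and the coefficient $2\ap$ of $E$ has valuation
$1$. Tate's algorithm \cite[IV.9]{s2} stops at type III, so the conductor
exponent of $E$ is $9-1=8$. By (\ref{twist}) we have $\nu=8$, and so
$N(\rho)N(\rho\otimes\chi)=9\cdot2^{16}$. The two factors have the same
$2$-part, because $\chi$ is unramified at $2$. Each is divisible by $3$,
because the determinant is ramified there. Therefore $N(\rho)=768$.

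By Lemma \ref{irr} and Theorem \ref{kw}, $\rho$ arises from a newform
$f\in S_2(768,\chi_{12})$. There are $28$ of these, and those without CM
have $a_7=\pm2\sqrt{-2}$ \cite[space 768.2.c]{lmfdb}.\footnote{The $28$
forms are the twists, by a character of conductor $16$, of the forms of
levels $24$, $96$, $192$ and $384$ examined in \cite{dj}. The ones listed
there with fifth coefficient $\pm2\sqrt3$ or seventh coefficient
$\pm2\sqrt{-6}$ have CM by $\Q(\sqrt{-6})$. They give $u_5=12$ or $u_7=24$,
so Lemma \ref{traces} excludes them in any case.} As $\chi_{12}(7)=-1$,
such a form gives $u_7=8$. But $7$ splits in $K$, so
$u_7\in\{0,4,16,64\}$ by Lemma \ref{traces}, and we would have $p\le7$.
Hence $f$ has CM. Since $3\nmid C$, this contradicts Corollary
\ref{nocm}.\hfill$\square$

\section{An explicit cycle for each prime $p$}

It remains to exclude the forms with CM. We quote the geometric part of
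Ellenberg's work.

\begin{thm}\label{ell}{\rm(Ellenberg)}
Let $K$ be an imaginary quadratic field with character $\chi$, and let
$p>13$ be a prime unramified in $K$. Let $E/K$ be a $\Q$-curve of degree
$2$ with multiplicative reduction at some prime not dividing $6$.
\begin{itemize}
\item[\rm(a)] The image of $\PR$ does not lie in the normalizer of a split
Cartan subgroup.
\item[\rm(b)] Suppose that some newform $g\in S_2(\Gamma_0(p^2))$ satisfies
$g|w_{p^2}=g$ and $L(g\otimes\chi,1)\ne0$. Then the image does not lie in
the normalizer of a non-split Cartan subgroup either.
\end{itemize}
\end{thm}

Part (a) is \cite[Proposition 3.4]{e}. Part (b) is the deduction of
Proposition 3.6 from Proposition 3.9 in the same paper, where the theorem
of Kolyvagin and Logachev turns $g$ into a quotient of rank zero; see also
\cite[\S5]{ko}. Neither part uses the analytic estimates of \cite{e}, whose
role is to provide $g$. We now do this directly.

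\begin{lem}\label{key}
Let $D=3$ or $8$, let $\chi=\chi_{-D}$, and let $p\ge19$ be prime. There is
a newform $g\in S_2(\Gamma_0(p^2))$ with $g|w_{p^2}=g$ and
$L(g\otimes\chi,1)\neq0$.
\end{lem}

\begin{pf}
Let $\Gamma\subset\SL_2(\Z)$ be the group of matrices that are diagonal
modulo $p$, and let $X$ be its compact modular curve. The map
$\tau\mapsto\tau/p$ identifies $X$ with $X_0(p^2)$. A cusp form $g$
corresponds to the differential $\eta_g=g(\tau/p)\,d\tau$, and $w_{p^2}$
becomes $w:\tau\mapsto-1/\tau$. Let $\pi:X\to X_0(p)$ be induced by
$\tau\mapsto\tau$. The old differentials are spanned by the pull-backs
under $\pi$ and $\pi w$. The involution $\iota:\tau\mapsto-\bar\tau$ acts
on both curves, reverses orientation, and commutes with $w$ and $\pi$.

Reduced fractions $u/v$ and $u'/v'$ give the same cusp of $X$ exactly when
$(u',v')\equiv(tu,t^{-1}v)\pmod p$ for some $t\in\F_p^*$. So the cusps are
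$\infty$ and
$$
[k]=\{u/v:\ p\nmid v,\ uv\equiv k \!\!\pmod p\},\qquad k\in\F_p.
$$
As in \cite{ma}, $\{x,x'\}$ denotes the class of the geodesic from $x$ to
$x'$ in homology relative to the cusps. An {\it edge} is a geodesic
$\langle h\rangle=\{h0,h\infty\}$ with $h\in\SL_2(\Z)$. The edges are the
sides of the Farey tessellation, so the images in $X$ of two of them either
coincide or meet only at cusps.

\medskip

{\bf Step 1: the cycle $e$.} Let $S=\{1\}$ if $D=3$, and $S=\{1,3\}$ if
$D=8$. For $a\in S$ the path $e_a=\{-ap/D,\,ap/D\}$ is closed in $X$, since
both ends lie in $[0]$. Put
$$
e=\sum_{a\in S}e_a=\sum_{a\bmod D}\chi(a)\{\infty,ap/D\}\in H_1(X,\Z).
$$
The function $\sum_a\chi(a)g(\tau+a/D)$ is a Gauss sum times
$(g\otimes\chi)(\tau)$. Integrating along the imaginary axis gives Birch's
formula: $\int_e\eta_g$ is a non-zero constant times $L(g\otimes\chi,1)$.
Moreover
\begin{equation}\label{sym}
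\iota e=-e,\qquad we=e.
\end{equation}
The first equality is clear. For the second, given $a$ prime to $D$, choose
integers $b,j$ with $jD-abp^2=1$. The matrix $\mat j{bp}{ap}D\in\Gamma$
takes $w\{\infty,ap/D\}=\{0,-D/(ap)\}$ to $\{bp/D,\infty\}$. The map
$a\mapsto b$ permutes $(\Z/D\Z)^*$ and $\chi(b)=-\chi(a)$, so $we=e$.

We now write $e_a$ as a chain of edges. Let $k_a$ be the integer nearest to
$x=ap/D$. If $x=k_a\pm1/D$, then $\infty,\,k_a,\,x$ is a chain of edges.
Otherwise $D=8$ and $x=k_a\pm3/8$, and we use
$\infty,\,k_a,\,k_a\pm1/3,\,x$. The extra vertex lies in $[k_a]$, because
$3(3k_a\pm1)=k_a+ap$. Joining the chain to its mirror image, we represent
$e_a$ by a loop whose only vertices are $\infty$, $[0]$ and $[\pm k_a]$. It
passes through $\infty$ once, arriving from $-k_a$ and leaving towards
$k_a$.

\medskip

{\bf Step 2: a triangle which crosses $e$.} Let $k$ be the largest of the
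$k_a$. It is the integer nearest to $p/3$ or to $3p/8$, so $4<k<(p-1)/2$.
We choose integers $m,n$ with
\begin{equation}\label{mn}
mn\equiv2\!\!\pmod p,\qquad 0<m<k<|n|<p/2,\qquad m\ne k_1 .
\end{equation}
The pair $(m,n)=(4,\frac{1-p}2)$ works unless $k_1=4$. That happens only
for $D=8$ and $p=29,31$, where $k=11,12$; then we take $(3,-9)$ and
$(3,11)$ respectively.

Since $mn-1\equiv1$, there is an $h\in\SL_2(\Z)$ congruent to $\mat m11n$
modulo $p$. The edge $\langle h\rangle$ goes from $[n]$ to $[m]$. Therefore
$$
\gamma=\{\infty,n\}+\langle h\rangle+\{m,\infty\}
=-\left\langle\mat1n01\right\rangle+\langle h\rangle
+\left\langle\mat1m01\right\rangle
$$
is a closed loop in $X$. Each of its edges has an end at $[m]$ or $[n]$,
and by (\ref{mn}) these cusps are not vertices of any $e_a$. So $\gamma$
meets $e_a$ only at $\infty$.

In the local coordinate $\exp(2\pi i\tau/p)$ at $\infty$, the edge joining
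$\infty$ to an integer $j$ is the ray of argument $2\pi j/p$. The loop
$e_a$ comes in along the ray $-k_a$ and goes out along the ray $k_a$, while
$\gamma$ comes in along $m$ and goes out along $n$. As $m<|n|$, they cross
exactly when $m<k_a<|n|$, and the sign of the crossing does not depend on
$a$. By (\ref{mn}), the intersection number is
$$
\gamma\cdot e=\pm\,\#\{a\in S:\ m<k_a<|n|\}\neq0 .
$$
Put $\delta=(1+\iota)(1+w)\gamma$. Intersection numbers are preserved by
$w$ and negated by $\iota$, so (\ref{sym}) gives
\begin{equation}\label{cross}
\delta\cdot e=4\,\gamma\cdot e\ne0 .
\end{equation}

{\bf Step 3: $\delta$ annihilates the oldforms.} The image of an edge in
$X_0(p)$ depends only on the bottom row $(u,v)$ of its matrix, viewed in
$\mathbb P^1(\F_p)$. This image is the Manin symbol $(u:v)$. Reflecting the
edge gives $(-u:v)$ and reversing it gives $(v:-u)$, so that
$$
\iota(u:v)=-(v:u).
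$$
Left multiplication by $w=\mat0{-1}10$ moves the top row of a matrix to the
bottom. Hence $\pi_*(1+w)$ sends an edge to the sum of the symbols of its
two rows, and
\begin{align*}
\pi_*(1+w)\gamma&=-(1:n)-(0:1)+(m:1)+(1:n)+(1:m)+(0:1)\\
&=(m:1)+(1:m).
\end{align*}
This class is killed by $1+\iota$, so $\pi_*\delta=0$. As $w\delta=\delta$,
also $(\pi w)_*\delta=0$. Thus $\int_\delta\xi=0$ for every old
differential $\xi$.

\medskip

{\bf Step 4: conclusion.} Let $\eta$ be the holomorphic differential on $X$
whose real part is Poincar\'e dual to $\delta$. For every holomorphic $\xi$
we have
$$
\int_\delta\xi=\pm\int_X\xi\wedge{\rm Re}\,\eta
=\pm\frac12\int_X\xi\wedge\bar\eta .
$$
By Step 3, $\eta$ is orthogonal to the oldforms, so it is a linear
combination of newforms. By (\ref{cross}),
${\rm Re}\int_e\eta=\pm\delta\cdot e\neq0$. Hence $\int_e\eta_g\ne0$ for
some newform $g$, that is, $L(g\otimes\chi,1)\ne0$. Finally
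$w^*\eta_g=\pm\eta_g$, and the sign is $+$ because $we=e$ and
$\int_e\eta_g\ne0$.
\end{pf}

\begin{cor}\label{nocm}
If $3\nmid C$ and the representation $\rho$ of Lemma \ref{ext} is
irreducible, then $\rho$ does not arise from a newform with CM.
\end{cor}

\begin{pf}
If it did, $\rho$ would be induced from a character of a quadratic field.
The image of $\PR$ would be a dihedral subgroup of $\PGL_2(\F_p)$ of order
prime to $p$, and so would lie in the normalizer of a Cartan subgroup
\cite[\S2.6]{se0}. But $C>1$ is prime to $6$, and $E$ has multiplicative
reduction at the primes dividing $C$. This contradicts Theorem \ref{ell}
and Lemma \ref{key}.
\end{pf}

This completes the proofs of Theorems \ref{two} and \ref{three}, and hence
of Theorem \ref{main}.

\end{document}
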